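\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The frequencies of the angular momentum:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A central configuration in $\R^{2p}$ has one periodic relative equilibrium
motion for each hermitian structure, and the angular momentum of this motion
has $p$ frequencies. Two facts are known about the set of these frequencies:

1) it is a convex polytope;

2) all of it comes from hermitian structures which are {\it adapted} to the
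axes of inertia.

Chenciner \cite{C} showed that the adapted structures give a convex polytope,
proved 2) for $p=2$ and conjectured it for every $p$. The proof of the
conjecture in \cite{CJ} rests on the solution of Horn's problem and on the
combinatorics of domino tableaux. We prove both facts, for every $p$, by
minimizing a quadratic function and counting dimensions. The argument is
self-contained: it uses neither Horn's inequalities, nor a convexity theorem,
nor Schubert calculus.
\end{abstract}

\section{Relative equilibria and the frequency mapping}

Let $x_0=(\vec r_1,\dots,\vec r_N)$ be a central configuration of masses
$m_1,\dots,m_N$ in $E=\R^{2p}$, with center of mass at the origin. Its inertia
matrix $S_0$ has coefficients $\sum_km_kr_{ik}r_{jk}$. We use the axes of
inertia as coordinate axes, so that
$$S_0=\diag(\sigma_1,\dots,\sigma_{2p}),\qquad
\sigma_1\ge\sigma_2\ge\cdots\ge\sigma_{2p}.$$
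For a suitable $\omega>0$, every hermitian structure $J$ (an isometry with
$J^2=-Id$) gives a relative equilibrium $e^{\omega tJ}x_0$, whose angular
momentum is $\omega J(S_0+J^{-1}S_0J)$ (see \cite{AC,C}). Mechanics plays no
further role: below, the $\sigma_j$ are arbitrary real numbers, distinct or not.

As in \cite{C}, we consider the positive structures
$$J=R^{-1}J_0R,\qquad R\in SO(2p),\qquad
J_0=\begin{pmatrix}0&-Id\\ Id&0\end{pmatrix}.$$
With $S=RS_0R^{-1}$, the symmetric matrix $S+J_0^{-1}SJ_0$ commutes with $J_0$.
It is therefore a hermitian endomorphism of $(E,J_0)\equiv\C^p$.

\begin{definition}
The frequency mapping $\mathcal F$ sends $J$ to the spectrum
$\nu_1\ge\cdots\ge\nu_p$ of this hermitian endomorphism.
\end{definition}

Taking traces, we see that $\mathcal F$ takes its values in
$$\Delta=\Bigl\{\nu\in\R^p,\ \nu_1\ge\cdots\ge\nu_p,\
\textstyle\sum_k\nu_k=\sum_j\sigma_j\Bigr\}.$$

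\section{Adapted structures and the theorem}

\begin{definition}[\cite{C}]
The structure $J=R^{-1}J_0R$ is adapted if one can take $R=\diag(\rho,Id)P$,
with $\rho\in SO(p)$ and $P\in SO(2p)$ a signed permutation. It is
$(k_1,\dots,k_m)$-adapted if one can take $\rho$ in
$SO(k_1+1)\times\cdots\times SO(k_m+1)$, and basic if one can take $\rho=Id$.
\end{definition}

Let $\mathcal A$ be the image under $\mathcal F$ of the adapted structures. Let
$\mathcal H$ be the set of ordered spectra of the sums $A+B$ of two real
symmetric $p\times p$ matrices with respective spectra
$$\sigma_-=(\sigma_1,\sigma_3,\dots,\sigma_{2p-1}),\qquad
\sigma_+=(\sigma_2,\sigma_4,\dots,\sigma_{2p}).$$
Given such a pair, we may conjugate it so that $B=\diag\sigma_+$ and
$A=\rho(\diag\sigma_-)\rho^{-1}$ with $\rho\in SO(p)$. If $P$ is chosen so that
$PS_0P^{-1}=\diag(\sigma_-,\sigma_+)$, then $R=\diag(\rho,Id)P$ gives
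$S=\diag(A,B)$, and
\begin{equation}\label{double}
\diag(A,B)+J_0^{-1}\diag(A,B)J_0=\diag(A+B,A+B).
\end{equation}
Hence $\mathcal H\subset\mathcal A\subset Im\,\mathcal F\subset\Delta$.

\begin{theorem}\label{main}
For every $p$, the sets $\mathcal H$, $\mathcal A$ and $Im\,\mathcal F$
coincide, and this set is a convex polytope.
\end{theorem}

In \cite{C}, the fact that $\mathcal A=\mathcal H$ is a convex polytope is
deduced from the convexity theorem for Horn's problem, its real version (see
\cite{F}) and Proposition~2.2 of \cite{FFLP}. The equality
$Im\,\mathcal F=\mathcal A$ is checked there for $p=2$. Chenciner and
Jim\'enez-P\'erez \cite{CJ} obtained it for all $p$ by comparing Horn's
inequalities in dimensions $p$ and $2p$. They need the theorems of Klyachko and
Knutson--Tao (see \cite{F}), and Lemma~1.18 of \cite{FFLP}, which in turn
depends on the domino rule of Carr\'e and Leclerc \cite{CL}. A direct proof of
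convexity was asked for in \cite{ChL}, and Heckman and Zhao \cite{HZ} answered
by deriving it from the real convexity theorem of O'Shea and Sjamaar \cite{OS}.
More recently, Paradan \cite{P} gave a recursive description of the same
spectra, within a theory built on the Kirwan--Ness stratification and Schubert
calculus.

None of these results is used here. Given $\nu\in\Delta\setminus\mathcal H$, we
take the matrices which come closest to realizing $\nu$ as a point of
$\mathcal H$. They provide a linear inequality which $\nu$ violates, and a
dimension count shows that this inequality holds on all of $Im\,\mathcal F$.

\smallskip
\noindent{\bf Remark.} Several ideas are borrowed. Minimizing the squared norm
of a moment map is the method of Kirwan \cite{Ki} and Ness \cite{N}. Deducing
an eigenvalue inequality from the surjectivity of one tangent map is done by
Belkale \cite{B}, Ressayre \cite{R} and Vergne--Walter \cite{VW}. The second
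half of the proof of Lemma~\ref{span} is a matrix form of the usual slope
argument for Harder--Narasimhan filtrations, and the count (\ref{count}) is,
up to notation, one made in \cite{CJ}. Our contribution is to notice that this
count and the second derivative at the minimum are enough to pass from
dimension $p$ to dimension $2p$.

\section{Two classical lemmas}

If $M$ is a hermitian matrix and $Z$ a subspace, we set
$\tr_ZM=\sum_l\langle Mz_l,z_l\rangle$, where $(z_l)$ is any orthonormal basis
of $Z$. An {\it ordered eigenbasis} of $M$ is an orthonormal basis of
eigenvectors whose eigenvalues are non-increasing. The first lemma is the easy
half of the principle of Hersch and Zwahlen \cite{HeZ}.

\begin{lemma}\label{trace}
Let $L$ be spanned by some of the vectors of an ordered eigenbasis of $M$, and
let $\tau$ be invertible and upper triangular in this basis. Then
$\tr_{\tau L}M\ge\tr_LM$.
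\end{lemma}

\begin{proof}
Call $v_j$ the basis vectors, $\mu_j$ their eigenvalues, and $j_1<j_2<\cdots$
the indices of those which span $L$. Orthonormalizing
$\tau v_{j_1},\tau v_{j_2},\dots$ gives a basis $(z_l)$ of $\tau L$ with $z_l$
in the span of $v_1,\dots,v_{j_l}$. Hence
$\langle Mz_l,z_l\rangle\ge\mu_{j_l}$.
\end{proof}

The second lemma is a textbook fact of algebraic geometry. We recall its proof
for completeness.

\begin{lemma}\label{dense}
A polynomial mapping $f:\C^m\to\C^n$ whose derivative is onto at one point has
a dense image.
\end{lemma}

\begin{proof}
Restricting $f$ to an affine subspace, we may suppose that $m=n$ and that the
jacobian $\delta$ is not identically zero. The image contains an open set, so
the components of $f$ are algebraically independent. Hence each of
$x_1,\dots,x_n,\delta$ is a root of an equation whose coefficients are
polynomials in $f$, the leading and the constant ones being non-zero. The set
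$\Omega\subset\C^n$ where none of these extreme coefficients vanishes is open,
dense and connected. Over $\Omega$, the equations for the $x_j$ show that $f$
is proper, and the one for $\delta$ shows that $f$ is open. So the image meets
$\Omega$ in a non-empty, closed and open subset, and therefore contains it.
\end{proof}

\section{The image of the frequency mapping}

{\it In this section we fix a point $\nu\in\Delta\setminus\mathcal H$.}

\subsection{The closest triple}

If a symmetric $p\times p$ matrix $M$ preserves a subspace $V$, let $n(M)$ be
the number of pairs $(\lambda,\lambda')$, counted with multiplicities, such
that $\lambda$ is an eigenvalue of $M$ on $V$, $\lambda'$ is an eigenvalue of
$M$ on $V^\perp$, and $\lambda>\lambda'$.

\begin{lemma}\label{closest}
There exist real symmetric matrices $A,B,C$ with spectra
$\sigma_-,\sigma_+,\nu$, and a non-zero subspace $V\subset\R^p$ preserved by
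all three, such that:

1) $\xi=A+B-C$ is positive definite on $V$ and negative semidefinite on
$V^\perp$;

2) $n(A)+n(B)+n(-C)\le rs$, where $r=\dim V$ and $s=\dim V^\perp$.
\end{lemma}

\begin{proof}
On the compact set of triples with these spectra, choose one which minimizes
$\tr\xi^2$. Write $(A_1,A_2,A_3)=(A,B,-C)$. If each $A_k$ is conjugated by
$e^{tX_k}$, with $X_k$ antisymmetric, then $\xi$ becomes
$$\xi(t)=\xi+t\sum_kY_k+\frac{t^2}{2}\sum_k[X_k,Y_k]+O(t^3),
\qquad Y_k=[X_k,A_k].$$
At the minimum, $\tr(\xi Y_k)=\tr(X_k[A_k,\xi])$ vanishes for every $X_k$, so
$\xi$ commutes with each $A_k$. Let $V$ be the sum of the eigenspaces of $\xi$
with positive eigenvalue. It is not zero, because $\tr\xi=0$ and $\xi\ne0$.
This gives 1).

For each $k$, take an orthonormal basis which diagonalizes both $A_k$ and
$\xi$, and denote by $\lambda_v$ and $\xi_v$ their eigenvalues on a basis
vector $v$. Let $N_k$ be the space of symmetric matrices $Y$ whose only
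possibly non-zero coefficients in this basis are the $y_{vw}=y_{wv}$ with
$v\in V$, $w\in V^\perp$ and $\lambda_v>\lambda_w$. Its dimension is $n(A_k)$.
Every $Y\in N_k$ equals $[X,A_k]$, where $X$ is antisymmetric with coefficients
$x_{vw}=-y_{vw}/(\lambda_v-\lambda_w)$ for these pairs $(v,w)$. If $Y\neq0$,
then
$$\tr(\xi[X,Y])=\tr([\xi,X]Y)
=-2\sum_{(v,w)}\frac{\xi_v-\xi_w}{\lambda_v-\lambda_w}\,y_{vw}^2<0 .$$
The three spaces $N_k$ lie in the $rs$-dimensional space of symmetric matrices
which send $V$ into $V^\perp$ and $V^\perp$ into $V$. If 2) were false, there
would be a non-trivial relation $Y_1+Y_2+Y_3=0$ with $Y_k\in N_k$. We would get
$$\tr\xi(t)^2=\tr\xi^2+t^2\sum_k\tr(\xi[X_k,Y_k])+O(t^3)<\tr\xi^2$$
for small $t\neq0$, which contradicts minimality.
\end{proof}

\subsection{Doubling the dimension}

Choose real ordered eigenbases $(a_k)$, $(b_k)$, $(c_k)$ of $A$, $B$, $-C$,
made of vectors of $V$ and of $V^\perp$. When eigenvalues are equal, put the
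vectors of $V^\perp$ first. Then $n(A)$ is the number of pairs $j<k$ with
$a_j\in V$ and $a_k\in V^\perp$, and similarly for $B$ and $-C$. Setting
$I=\{k,\ a_k\in V\}$ and $I'=\{k,\ b_k\in V\}$, we have
$$n(A)=\sum_{k\in I}(p-k)-\binom r2,\qquad
n(B)=\sum_{k\in I'}(p-k)-\binom r2 .$$

We now work in the complexification $\C^{2p}$ of $\R^p\oplus\R^p$. Let
$$T=\diag(A,B),\qquad D=\diag(C,C),\qquad L=(V\oplus V)\otimes\C .$$
The subspace $L$ is preserved by $T$, $D$ and $J_0$. It is spanned by a part of
each of the following two bases.

\smallskip
-- The vectors $e_{2k-1}=(a_k,0)$ and $e_{2k}=(0,b_k)$ satisfy
$Te_j=\sigma_je_j$, so they form an ordered eigenbasis of $T$. The number of
pairs $j<k$ with $e_j\in L$ and $e_k\in L^\perp$ is
\begin{equation}\label{count}
\sum_{k\in I}(2p-2k+1)+\sum_{k\in I'}(2p-2k)-\binom{2r}2=2n(A)+2n(B).
\end{equation}

-- The vectors $c_k^\pm=(c_k,\mp ic_k)/\sqrt2$ satisfy
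$J_0c_k^\pm=\pm ic_k^\pm$. In the order $c_1^+,c_1^-,c_2^+,c_2^-,\dots$, they
form an ordered eigenbasis of $-D$.

\smallskip
Consider three subalgebras of $\End(\C^{2p})$. The algebra $\mathcal T$
consists of the endomorphisms which are upper triangular in the first basis.
The algebra $\mathcal U$ consists of those which are upper triangular in the
second basis and commute with $J_0$, that is, which send each $c_k^\pm$ into
the span of $c_1^\pm,\dots,c_k^\pm$ (with the same sign). The algebra
$\mathcal P$ consists of those which preserve $L$.

\begin{lemma}\label{span}
$\mathcal U+\mathcal P+\mathcal T=\End(\C^{2p})$.
\end{lemma}

\begin{proof}
The endomorphisms which vanish on $L^\perp$ and send $L$ into $L^\perp$ form a
complement $\mathcal N$ of $\mathcal P$, of dimension $4rs$. Counting matrix
coefficients in the two bases gives
$$\dim(\mathcal T\cap\mathcal N)=4rs-2n(A)-2n(B),\qquad
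\dim(\mathcal U\cap\mathcal N)=2rs-2n(-C).$$
By Lemma~\ref{closest}, these two dimensions add up to at least $4rs$. So it is
enough to show that any $\varphi\in\mathcal T\cap\mathcal U\cap\mathcal N$ is
zero.

For $M$ hermitian, let $q(M)=\tr\bigl(\varphi^*(M\varphi-\varphi M)\bigr)$.
This is linear in $M$. In an orthonormal eigenbasis of $M$, with eigenvalues
$\mu_j$, it reads
$$q(M)=\sum_{k,j}(\mu_k-\mu_j)|\varphi_{kj}|^2 .$$
As $\varphi$ is upper triangular in both ordered eigenbases, $q(T)\ge0$ and
$q(-D)\ge0$. As $\varphi$ commutes with the unitary matrix $J_0$, we have
$q(J_0^{-1}TJ_0)=q(T)$. By (\ref{double}),
$$q\bigl(\diag(\xi,\xi)\bigr)=q(T+J_0^{-1}TJ_0-D)\ge0 .$$
But $\diag(\xi,\xi)$ has positive eigenvalues on $L$ and non-positive ones on
$L^\perp$. Since $\varphi\in\mathcal N$, the left-hand side is negative unless
$\varphi=0$.
\end{proof}

\subsection{The separating inequality}

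Recall that $Cc_{p+1-k}=\nu_kc_{p+1-k}$, and let $K=\{k,\ c_{p+1-k}\in V\}$.

\begin{proposition}\label{separate}
The inequality
\begin{equation}\label{ineq}
\sum_{k\in K}\nu'_k\ \ge\ \sum_{k\in I}\sigma_{2k-1}+\sum_{k\in I'}\sigma_{2k}
\end{equation}
holds for every $\nu'\in Im\,\mathcal F$, and fails for $\nu'=\nu$.
\end{proposition}

\begin{proof}
The right-hand side is $\tr_V(A+B)=\tr_LT$. For $\nu'=\nu$, the left-hand side
is $\tr_VC$, which is smaller because $\tr_V\xi>0$.

Now let $\nu'\in Im\,\mathcal F$. Define $C'$ by
$C'c_{p+1-k}=\nu'_kc_{p+1-k}$, and let $D'=\diag(C',C')$. The $c_k^\pm$ form an
ordered eigenbasis of $-D'$ as well. There is a symmetric matrix $S$ with the
same spectrum as $T$ such that the hermitian endomorphism $S+J_0^{-1}SJ_0$ of
$(E,J_0)$ has spectrum $\nu'$. After conjugating $S$ by an element of $U(p)$,
we have
$$S+J_0^{-1}SJ_0=D',\qquad S=gTg^{-1},\qquad g\in O(2p).$$

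Consider the polynomial mapping $(u,h,\tau)\mapsto uh\tau$ from
$\mathcal U\times\mathcal P\times\mathcal T$ to $\End(\C^{2p})$. Its derivative
at $(Id,Id,Id)$ is $(u,h,\tau)\mapsto u+h+\tau$, which is onto by
Lemma~\ref{span}. By Lemma~\ref{dense}, $g$ is a limit of products
$g_l=u_lh_l\tau_l$, whose factors are invertible for large $l$. Set
$$Z_l=u_lL,\qquad Z'_l=\tau_l^{-1}L .$$
Then $Z_l=g_lZ'_l$ and $J_0Z_l=Z_l$. Lemma~\ref{trace}, applied to $-D'$ and to
$T$, gives $\tr_{Z_l}D'\le\tr_LD'$ and $\tr_{Z'_l}T\ge\tr_LT$. The grassmannian
is compact, so along a subsequence $Z_l$ and $Z'_l$ converge to subspaces $Z$
and $Z'$. These satisfy the same two inequalities, together with $Z=gZ'$ and
$J_0Z=Z$. As $J_0$ and $g$ are unitary,
$$2\sum_{k\in K}\nu'_k=\tr_LD'\ \ge\ \tr_ZD'=2\tr_ZS=2\tr_{Z'}T\ \ge\ 2\tr_LT .$$
This is (\ref{ineq}).
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.} There are finitely many
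inequalities of the form (\ref{ineq}), with $I,I',K\subset\{1,\dots,p\}$. Keep
those which hold on all of $Im\,\mathcal F$, and let $\mathcal Q$ be the convex
polyhedron which they define in $\Delta$. Then
$$\mathcal H\subset\mathcal A\subset Im\,\mathcal F\subset\mathcal Q .$$
By Proposition~\ref{separate}, no point of $\Delta\setminus\mathcal H$ lies in
$\mathcal Q$. So the four sets are equal. As $\mathcal H$ is compact, they are
a convex polytope.\hfill$\square$

\section{The faces of the polytope}

The description of the faces given in \cite{C} can also be obtained directly,
by a first order argument which goes back to Horn \cite{H}.

\begin{proposition}\label{faces}
Suppose that $\nu$ lies on a $d$-dimensional face of $\mathcal A$ and that
$\nu_1>\cdots>\nu_p$. Then $\nu$ is the image of a $(k_1,\dots,k_m)$-adapted
structure with $m\ge p-d$. In particular, if $\nu$ is a vertex, it is the image
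of a basic structure.
\end{proposition}

\begin{proof}
By Theorem~\ref{main}, $\nu$ is the spectrum of a sum $A+B$ as in the
definition of $\mathcal H$. Split $\R^p$ orthogonally into minimal subspaces
$V_1,\dots,V_m$ preserved by $A$ and $B$. The construction preceding
(\ref{double}), performed block by block, gives a $(k_1,\dots,k_m)$-adapted
structure with image $\nu$, where $k_j+1=\dim V_j$.

A symmetric endomorphism of $V_j$ which is orthogonal to all the
$[X,A]+[Y,B]$, with $X,Y$ antisymmetric on $V_j$, commutes with $A$ and $B$. By
minimality, it is scalar. So conjugating $A$ and $B$ independently inside $V_j$
moves the $j$th block of $A+B$ over a whole neighborhood in the symmetric
matrices with the same trace. As the $\nu_k$ are distinct, $\mathcal A$
contains a $(p-m)$-dimensional ball centered at $\nu$. Every face through $\nu$
contains this ball, so $d\ge p-m$.
\end{proof}

\noindent{\bf Remarks.} {\bf 1) The case $E=\R^4$.} For $p=2$, the gap
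$\nu_1-\nu_2$ is the length of the sum of two plane vectors of lengths
$\sigma_1-\sigma_3$ and $\sigma_2-\sigma_4$, namely the traceless parts of $A$
and $B$, suitably normalized. So $Im\,\mathcal F$ is the segment of $\Delta$
defined by
$$\max(\sigma_1+\sigma_4,\ \sigma_2+\sigma_3)\le\nu_1\le\sigma_1+\sigma_2 ,$$
in agreement with \cite{C}. When the $\sigma_j$ are distinct, the basic value
$(\sigma_1+\sigma_3,\sigma_2+\sigma_4)$ is interior to this segment. Thus
Proposition~\ref{faces} has no converse, and the statement on faces and
vertices in \cite{C} must be read in the direction proved here.

\smallskip
{\bf 2)} The proof of Proposition~\ref{separate} is unchanged if $S$ is
hermitian and $g$ is unitary. Take $S=\diag(A',B')$, where $A'$ and $B'$ are
hermitian $p\times p$ matrices whose eigenvalues together form the list
$\sigma_1,\dots,\sigma_{2p}$. After a simultaneous unitary conjugation we have
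$A'+B'=C'$, and we conclude that the spectrum of $A'+B'$ lies in $\mathcal H$.
So Proposition~2.2 of \cite{FFLP}, the key ingredient of \cite{C}, is itself a
consequence of the argument.

\smallskip
{\bf 3)} We do not recover Horn's recursive list of the inequalities
(\ref{ineq}), nor the additional result of \cite{CJ} on the projection of the
Horn polytope for $2p\times2p$ matrices. Theorem~\ref{main} needs neither.

\end{document}
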